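\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\Trp}{\operatorname{Tr}^{(p)}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sp}{\operatorname{Sp}}
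\newcommand{\SL}{\operatorname{SL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Car}{\operatorname{Car}}
\newcommand{\Push}{\operatorname{Push}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fsp}{\mathfrak{sp}}

\title{Odd torsion in the cokernels of the Johnson homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textsc{Abstract.} For a surface of genus $g\geq 4$ with one boundary component and an even integer $k$, we show that the cokernel of the Johnson homomorphism $\tau_k$ has $p$-torsion for every prime $p$ properly dividing $k+1$. Each odd prime $p$ already occurs in genus $3$ and degree $3p-1$. These classes survive stabilization. They are detected by an explicit trace-like operator, which attaches to a mapping class a differential $1$-form modulo $p$. Using the $K_2$ of the Magnus representation and the Cartier operator, we prove that this form is always closed. In particular, the image of the Johnson homomorphisms is not determined by its rational span at any odd prime.
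\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and notations}
\label{sec1}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with one boundary component, and let $\M$ be its mapping class group. We write $\pi$ for the fundamental group of $\Sigma$, based on the boundary, and $H$ for its abelianization. The intersection form is $\omega$, and $(a_i,b_i)_{1\leq i\leq g}$ is a symplectic basis of $H$. The free Lie ring and the symmetric algebra on $H$ are $\cL(H)$ and $S(H)$. Commutators are $[x,y]=xyx^{-1}y^{-1}$, and $(\Gamma_n)_{n\geq1}$ stands for the lower central series.

The $k$-th term $J_k$ of the Johnson filtration is the kernel of the action of $\M$ on $\pi/\Gamma_{k+1}\pi$, and $\I=J_1$ is the Torelli group. Let $D_k(H)$ be the group of derivations of degree $k$ of $\cL(H)$ that kill $\sum[a_i,b_i]$. The Johnson homomorphism
\[ \tau_k:J_k\longrightarrow D_k(H) \]
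sends $\varphi$ to the derivation taking the class of $\gamma\in\pi$ to the class of $\varphi(\gamma)\gamma^{-1}$. It has kernel $J_{k+1}$, it is $\Sp(H)$-equivariant, and it turns commutators into brackets \cite{mor93}. The Lie ring $\fsp(H)$, made of the endomorphisms $\xi$ of $H$ such that $\omega(\xi x,y)+\omega(x,\xi y)=0$, also acts on $D_k(H)$.

This paper is about the torsion of the cokernel $D_k(H)/\im(\tau_k)$, which is exactly what a rational description of $\im(\tau_k)$ leaves out. In degree $2$, Faes \cite{fa23} described it by a trace-like operator $\operatorname{Tr}^{as}$ with values in $\Lambda^2(H/2H)$. To our knowledge, all the torsion found since then is $2$-primary. We show that every odd prime occurs: \emph{if $g\geq4$, if $k$ is even, and if $p\neq k+1$ is a prime dividing $k+1$, then the cokernel of $\tau_k$ has $p$-torsion} (Theorem \ref{thmtorsion}). For $k=3p-1$ and any $g\geq3$, the torsion subgroup has $\Lambda^2(H/pH)$ as a subquotient. For fixed $p$ and fixed $g\geq4$, its $p$-rank is unbounded as $k$ varies.

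There are two steps. The first is a new obstruction for a derivation to lie in $\im(\tau_k)$. For $k=p(m+1)-1$ we define, by an explicit recursion, an operator
\[ \Trp:D_k(H)\longrightarrow \Hom\big(H,S^{p(m-1)}(H/pH)\big). \]
We prove that, on the image of a mapping class, it is the $p$-th power of a polynomial $1$-form on $H^1(\Sigma;\F_p)$, and that this form is closed (Theorem \ref{thmclosed}). The second step is to construct mapping classes whose form is not zero (Theorem \ref{thmreal}).

Torsion then arises as follows. The Lie ring $\fsp(H)$ kills $p$-th powers, so it moves the differentials in a form without moving its coefficients. This does not preserve closedness. Hence $\fsp(H)$ does not preserve $\im(\tau_k)$, although it preserves its rational span.

Section \ref{sec2} reviews earlier work and the origin of our methods. In Section \ref{sec3} we define $\Trp$ and prove the obstruction. In Section \ref{sec4} we construct the mapping classes, and in Section \ref{sec5} we deduce the results on torsion. Appendix \ref{appA} contains the proof of a $p$-adic identity used in Section \ref{sec3}.

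\section{Motivations for the study of odd torsion}
\label{sec2}

Determining the image and the cokernel of the Johnson homomorphisms is a problem of Morita \cite{mor93,mor06}; see \cite{hain20,kuno} for surveys. Over $\Q$ much is known. Hain proved that the image is generated in degree one for $g\geq 3$ \cite{hain97}. Obstructions were given by Morita \cite{mor93} and by Enomoto and Satoh \cite{es}. Recently, Naef and Willwacher showed that, for $g\geq3k$, the rational image is the common kernel of a sequence of higher traces \cite{nw}.

Over $\Z$ the image is known in three degrees. Johnson proved that $\tau_1$ is onto \cite{joh80}. In degree $2$, after the work of Morita \cite{mor89} and Yokomizo \cite{yok}, Faes proved that $\im(\tau_2)=\operatorname{Ker}(\operatorname{Tr}^{as})$, so that the cokernel is an elementary abelian $2$-group \cite{fa23}. In degree $3$, Faes and Riba showed that the cokernel is the free abelian group $S^3(H)$ for $g\geq6$ \cite{fr}. Beyond this, Faes found $2$-torsion in higher even degrees \cite{fa25}, and further traces with values in $2$-groups appear in the work of Faes, Massuyeau and Sato \cite{fms}. For the automorphism group of a free group of rank at least $k+2$, the cokernel in degree $k$ has no torsion at all, by results of Satoh \cite{satoh} and Darn\'e \cite{darne}. All this leads to the following question.

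\begin{question}
\label{question}
Is $\big(D_k(H)/\im(\tau_k)\big)\otimes\Z[\frac12]$ torsion-free, at least when $g$ is large with respect to $k$?
\end{question}

A positive answer, together with \cite{nw}, would have settled Morita's problem stably and away from $2$. We show that the answer is negative, and that it stays negative after inverting any set of primes that omits an odd one.

The model for our argument is in degree $2$. In the notation of \cite{fa23}, the half-tree $a_1\odot b_1$ lies in $\im(\tau_2)$. The element of $\fsp(H)$ given by $a_1\mapsto a_2$, $b_2\mapsto-b_1$ sends it to a tree on which $\operatorname{Tr}^{as}$ equals $a_2\wedge b_1$. So $\im(\tau_2)$ is not stable under $\fsp(H)$. We reproduce this at every odd prime.

Several of our tools are borrowed. Morita obtained his trace from the determinant of the Magnus representation \cite{mor93}, and we replace the determinant by $K_2$. The use of $K_2$ to compare congruence subgroups with elementary ones goes back to Bass, Milnor and Serre \cite{bms}. Constraints on the Johnson image coming from a second point moving on the surface, or from self-intersections of curves, appear in \cite{nak,kk,nw}. The symbol $\kappa$ of Section \ref{secsymbol} is Kato's \cite{kato}, and Oliver constructed a similar logarithm for group rings \cite{oliver}. The filtration of Section \ref{secext} is modelled on that of Moy and Prasad \cite{mp}. Lemma \ref{lemweight} is the Galois-theoretic form of Hain's weight argument, in the spirit of \cite{an,hm}.

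\section{The $p$-trace}
\label{sec3}

From now on, $p$ is an odd prime, $m\geq2$ is an integer, and
\[ k:=p(m+1)-1,\qquad \bar H:=H/pH. \]

\subsection{Definition of the $p$-trace}

Let $S:=\Z[\frac12]\otimes S(H)[X]$. This ring has two gradings. For the \emph{degree}, all variables count for $1$. For the \emph{weight}, $H$ counts for $1$ and $X$ for $2$. Both extend to differential forms so as to be preserved by $d$. For $\gamma\in H$, let $\partial_\gamma$ be the derivation of $S$ with $\partial_\gamma X=0$ and $\partial_\gamma h=\omega(\gamma,h)$ for $h\in H$. Let $L_\gamma$ be the Lie derivative along $X\partial_\gamma$.

Set $V:=\Z e_0\oplus H\oplus\Z e_z$ and
\[ \mathfrak E:=\operatorname{End}_S(S\otimes V)\oplus(\Omega^1_S/dS)\oplus H. \]
This is a Lie ring for the bracket
\begin{equation}
\label{eqbracket}
\big[(M,\alpha,\gamma),(N,\beta,\gamma')\big]
=\big([M,N]+X\partial_\gamma N-X\partial_{\gamma'}M,\ \tr(M\,dN)+L_\gamma\beta-L_{\gamma'}\alpha,\ 0\big).
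\end{equation}
Indeed, the first two summands form the usual central extension of a current algebra \cite{kl}, and $H$ acts on it by the commuting derivations $X\partial_\gamma$. For $\gamma\in H$, define $M_\gamma\in\operatorname{End}_S(S\otimes V)$ by
\[ M_\gamma(e_0)=\gamma\otimes e_0,\qquad M_\gamma(h)=\omega(\gamma,h)\otimes e_z\quad(h\in H),\qquad M_\gamma(e_z)=X\otimes\gamma-\gamma\otimes e_z. \]
There is a unique Lie homomorphism $\cL(H)\to\mathfrak E$ sending each $\gamma\in H$ to $(M_\gamma,0,\gamma)$. We write its first two components as $v\mapsto M_v$ and $v\mapsto c(v)$. Thus $c([\gamma,\gamma'])=2\gamma\,d\gamma'$ and, for $v$ of degree at least $2$,
\[ M_{[\gamma,v]}=[M_\gamma,M_v]+X\partial_\gamma M_v,\qquad c([\gamma,v])=\tr(M_\gamma\,dM_v)+L_\gamma c(v). \]
If $v\in\cL_n(H)$, then $c(v)$ has weight $n$.

For a $1$-form $\alpha$, let $\Res(\alpha)\in S(\bar H)$ be the coefficient of $X^{p-1}dX$ in $\alpha$, reduced modulo $p$. This map kills exact forms and lowers the weight by $2p$.

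\begin{definition}
The \emph{$p$-trace} is the homomorphism
\[ \Trp:D_k(H)\longrightarrow\Hom\big(H,S^{p(m-1)}(\bar H)\big),\qquad \Trp(\delta)(\gamma):=\Res\, c\big(\delta(\gamma)\big). \]
\end{definition}

\begin{lemma}
\label{lemequiv}
The map $\Trp$ is equivariant for $\Sp(H)$ and for $\fsp(H)$. It commutes with stabilization of the genus.
\end{lemma}

\begin{proof}
The group $\Sp(H)$ acts on $\mathfrak E$ by automorphisms, and $\fsp(H)$ acts by derivations, both trivially on $X$, $e_0$ and $e_z$. The map $\cL(H)\to\mathfrak E$ is equivariant on generators, hence everywhere, and $\Res$ is equivariant. If we add handles, the matrices $M_v$ with $v\in\cL(H)$ are extended by zero, so $c(v)$ does not change.
\end{proof}

Let $\bar\Omega^q_m=S^{m-q}(\bar H)\otimes\Lambda^q\bar H$ be the space of $q$-forms of degree $m$ over $S(\bar H)$. To $\theta\in\bar\Omega^1_m$ we attach the element $\theta^\sharp$ of the target of $\Trp$ given by
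\[ \theta^\sharp(\gamma):=\big(\iota_{\partial_\gamma}\theta\big)^p,\qquad\text{that is,}\qquad (f\,dh)^\sharp(\gamma)=\omega(\gamma,h)f^p. \]
The map $\theta\mapsto\theta^\sharp$ is additive, injective and $\Sp(H)$-equivariant. It is not equivariant for $\fsp(H)$. Since derivations kill $p$-th powers, we have instead
\begin{equation}
\label{eqsp}
\xi\cdot(f\,dh)^\sharp=\big(f\,d(\xi h)\big)^\sharp\qquad\text{for }\xi\in\fsp(H).
\end{equation}

\begin{theorem}
\label{thmclosed}
For every $\varphi\in J_k$, there is a closed form $\theta\in\bar\Omega^1_m$ such that $\Trp(\tau_k(\varphi))=\theta^\sharp$.
\end{theorem}

The proof occupies the remainder of this section.

\subsection{A symbol with values in differential forms}
\label{secsymbol}

We first list the facts we need about $K_2$. For a commutative ring $A$, the Steinberg group $\St(A)$ has generators $\x_{ij}(r)$, and $K_2(A)$ is the kernel of $\St(A)\to\SL(A)$. This kernel is central. For a unit $u$, the element $\h_{ij}(u)$ is the standard lift of the diagonal matrix with entries $u$ and $u^{-1}$ in positions $i$ and $j$.

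\begin{enumerate}[label=(K\arabic*)]
\item \label{K1} \cite[\S\S8--9]{milnor} A lift of a diagonal matrix $(u_i)$ conjugates $\x_{ij}(r)$ to $\x_{ij}(u_iru_j^{-1})$. The commutator of lifts of two diagonal matrices $(u_i)$ and $(v_i)$ is the product $\prod_i\{u_i,v_i\}$ of Steinberg symbols. The elements $\h_{ij}(uv)$ and $\h_{ij}(u)\h_{ij}(v)$ differ by $\{u,v\}^{\pm1}$.
\item \label{K2} \cite[III.5.11]{weibel} If $u=1-rs$ is a unit, the Dennis--Stein symbol $\langle r,s\rangle\in K_2(A)$ is defined by
\[ [\x_{ji}(-s),\x_{ij}(-r)]=\x_{ji}(rs^2/u)\,\langle r,s\rangle\,\h_{ij}(u)\,\x_{ij}(-r^2s/u). \]
It satisfies $\langle r,1\rangle=1$ and $\langle r,s\rangle\langle r,t\rangle=\langle r,s+t-rst\rangle$, and $\langle r,v\rangle=\{1-rv,v\}$ when $v$ is a unit. Hence, if $r$ and $s$ lie in the radical of $A$, then $\langle r,s\rangle=\{1-rv,v\}$ with $v=1+s-rs$.
\item \label{K3} \cite{vdk,ns} If $A$ is local with infinite residue field, then $K_2(A)$ is the quotient of $A^\times\otimes A^\times$ by the relations $\{u,1-u\}=1$, where $u$ and $1-u$ are units.
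\item \label{K4} If $A$ is a ring of Laurent polynomials over $\Z$, then $\St(A)\to\SL(A)$ is onto, and $K_2(A)$ is generated by the symbols $\{u,v\}$ where $\pm u$ and $\pm v$ are monomials. This follows from the fundamental theorem for regular rings \cite[V.6]{weibel}.
\end{enumerate}

Fix a basis $y_1,\dots,y_{2g}$ of $\pi$ and set $F:=\pi*\langle z\rangle$. Let $R$ be the group ring of the abelianization of $F$. Let $W$ be the ring of Witt vectors of $\overline{\F}_p$. We embed $R$ in the local ring
\[ \hR:=W[[Y_1,\dots,Y_{2g},X]],\qquad y_i=1+Y_i,\quad z=1+X. \]
Give $Y_i$ weight $1$ and $X$ weight $2$, and let $\hR_n$ be the ideal of series of weight at least $n$. Identifying $Y_i$ with the homology class of $y_i$, the ring $\hR$ is the completion of $W\otimes S$. Let $\cC$ be the group of $1$-forms $\sum f_i\,dY_i+f\,dX$ with coefficients in $\hR$, modulo $d\hR$. It is the product of the weight components of $W\otimes(\Omega^1_S/dS)$. We write $\cC_n$ for the part of weight at least $n$, so that $\cC=\cC_1=\cC_2$. The map $\Res$ extends to $\cC$, with values in $\overline{\F}_p[[Y_1,\dots,Y_{2g}]]$.

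For $\gamma\in H$, let $U_\gamma$ be the automorphism of $R$, and of $\hR$, given by $y_i\mapsto y_iz^{\omega(\gamma,y_i)}$ and $z\mapsto z$. The operator $U_\gamma-1$ raises the weight by at least one. Its leading term is $X\partial_\gamma$ on functions and $L_\gamma$ on forms.

Let $\Phi$ be the Frobenius lift of $\hR$ that extends the Frobenius of $W$ and sends $y_i$ to $y_i^p$ and $z$ to $z^p$. It commutes with every $U_\gamma$. For units $u,v$ of $\hR$, set
\[ \ell(u):=\frac1p\log\frac{u^p}{\Phi(u)}\in\hR,\qquad
\kappa(u,v):=\ell(u)\frac{dv}{v}-\ell(v)\frac{du}{u}+\ell(v)\,d\ell(u)\in\cC. \]
Finally, let $\lambda$ be the endomorphism of $W\otimes(\Omega^1_S/dS)$ given in degree $n\geq2$ by $a\otimes\alpha\mapsto(a-p^{n-2}\Phi(a))\otimes\alpha$. It commutes with every $L_\gamma$. Since $X^{p-1}dX$ has degree $p\geq3$, we have
\begin{equation}
\label{eqres}
\Res\circ\lambda=\Res.
\end{equation}

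\begin{lemma}
\label{lemkappa}
The pairing $\kappa$ defines a homomorphism $\kappa:K_2(\hR)\to\cC$ that commutes with every $U_\gamma$. Moreover:
\begin{enumerate}[label=\normalfont(\roman*)]
\item it vanishes on the image of $K_2(R)$;
\item if $r\in\hR_i$ and $s\in\hR_j$ with $i,j\geq1$, then $\kappa\{1+r,1+s\}$ and $\kappa\langle s,r\rangle$ are both congruent to $\lambda(r\,ds)$ modulo $\cC_{i+j+1}$;
\item for $n\geq1$, it maps the kernel of $K_2(\hR)\to K_2(\hR/\hR_n)$ into $\cC_{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairing is bimultiplicative. It is antisymmetric, because $\kappa(u,v)+\kappa(v,u)=d(\ell(u)\ell(v))$. We check in Appendix \ref{appA} that $\kappa(u,1-u)=0$. So $\kappa$ is defined on $K_2(\hR)$ by \ref{K3}. Assertion (i) follows from \ref{K4}, since $\ell$ kills $-1$ and all monomials.

For (ii), replace $r$ and $s$ by their components of weight $i$ and $j$. The leading term of $\Phi$ multiplies each monomial of degree $n$ by $p^n$. So the leading terms $r'$ and $s'$ of $\Phi(r)/p$ and $\Phi(s)/p$ are integral, and those of $\ell(1+r)$ and $\ell(1+s)$ are $r-r'$ and $s-s'$. The leading term of $\kappa(1+r,1+s)$ is therefore
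\[ (r-r')\,ds-(s-s')\,dr'\equiv r\,ds-r'\,ds'=\lambda(r\,ds) \]
modulo exact forms. The statement on $\langle s,r\rangle$ follows from this and \ref{K2}.

For (iii), take $s\in\hR_n$. If $u\in1+\hR_1$, then $\kappa(u,1+s)\in\cC_{n+1}$ by (ii). If $u\in W^\times$, then $\kappa(u,1+s)=\ell(u)\,ds/(1+s)$, which is exact up to terms of weight at least $2n$. Thus $\kappa$ induces a pairing on the units of $\hR/\hR_n$ with values in $\cC/\cC_{n+1}$. It satisfies the Steinberg relation, so it factors through $K_2(\hR/\hR_n)$ by \ref{K3}.
\end{proof}

\subsection{A filtered central extension}
\label{secext}

Push the Steinberg extension forward along $\kappa$. We obtain a central extension
\[ 0\longrightarrow\cC\longrightarrow G\longrightarrow\SL(\hR)\longrightarrow1 \]
on which $H$ acts through the automorphisms $U_\gamma$. By \ref{K4} and Lemma \ref{lemkappa}(i), the map $\St(R)\to G$ descends to an $H$-equivariant lift
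\begin{equation}
\label{eqlift}
\SL(R)\longrightarrow G.
\end{equation}

We name the first matrix indices $0,1,\dots,2g,z$, so that they correspond to a basis of $V$. Put $\epsilon_z=1$, and $\epsilon_i=0$ for every other index. For $n\geq1$, let $P_n\subset\SL(\hR)$ be the group of matrices $1+N$ with
\[ N_{ij}\in\hR_{n+\epsilon_j-\epsilon_i}\quad\text{for all }i,j. \]
The \emph{leading term} of such a matrix is obtained by keeping the component of weight $n+\epsilon_j-\epsilon_i$ of each $N_{ij}$. Let $Q_n\subset\St(\hR)$ be the subgroup generated by the $\x_{ij}(r)$ with $r\in\hR_{n+\epsilon_j-\epsilon_i}$ and the $\h_{ij}(u)$ with $u\in1+\hR_n$. Gaussian elimination shows that $Q_n$ maps onto $P_n$. We keep the same notation for an element of $\St(\hR)$ and its image in $G$, and we set
\[ G_n:=Q_n\cdot\cC_n\subset G. \]
In particular, $G_1$ is the full preimage of $P_1$.

Let $\mathfrak E_\lambda$ be the Lie ring defined like $\mathfrak E$, but with coefficients in $W$, with matrices of arbitrary size, and with $\lambda\tr(M\,dN)$ in place of $\tr(M\,dN)$ in \eqref{eqbracket}. The rule $(M,\alpha,\gamma)\mapsto(M,\lambda\alpha,\gamma)$ is a Lie homomorphism $\mathfrak E\to\mathfrak E_\lambda$.

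\begin{propo}
\label{propgr}
We have $G_n\cap\cC=\cC_n$. The filtration $G_1\rtimes H\supset G_2\supset G_3\supset\cdots$ is an N-series, and there is a Lie homomorphism from its associated graded to $\mathfrak E_\lambda$ given as follows. The class of $q\alpha$, with $q\in Q_n$ and $\alpha\in\cC_n$, goes to $(M,\alpha_n,0)$, where $M$ is the leading term of the matrix of $q$ and $\alpha_n$ is the component of weight $n$ of $\alpha$. The class of $\gamma\in H$ goes to $(0,0,\gamma)$.
\end{propo}

We also call this homomorphism the leading term, and we call $\alpha_n$ its \emph{central part}.

\begin{proof}
In $\St(\hR/\hR_n)$, all the generators of $Q_n$ become trivial except the $\x_{zj}(r)$. These commute with each other, so they generate a subgroup that injects into $\SL(\hR/\hR_n)$. Hence $Q_n\cap K_2(\hR)$ dies in $K_2(\hR/\hR_n)$, and Lemma \ref{lemkappa}(iii) gives
\[ \kappa\big(Q_n\cap K_2(\hR)\big)\subset\cC_{n+1}. \]
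This proves that $G_n\cap\cC=\cC_n$. It also shows that the leading term is a well-defined homomorphism on $G_n$ that kills $G_{n+1}$.

Call \emph{generators of level $n$} the given generators of $Q_n$, the elements of $\cC_n$ and, if $n=1$, the elements of $H$. The inverse of such a generator is again one, up to a factor in $\cC_n$. So it is enough to check that the commutator of generators of levels $n$ and $n'$ lies in $G_{n+n'}$ and has the expected leading term. The matrix part is the usual computation with congruence subgroups. For the rest there are four cases.

\begin{itemize}
\item Take $\x_{ij}$ and $\x_{i'j'}$ with $(i',j')\neq(j,i)$, or take one $\x$ and one $\h$. The commutator is trivial or is a generator $\x$ of level $n+n'$. Its central part is zero, and so is $\tr(M\,dN)$.
\item Take $\x_{ji}(-s)$ and $\x_{ij}(-r)$. By \ref{K2}, the commutator lies in $Q_{n+n'}\cdot\kappa\langle r,s\rangle$. The weights prescribed for $r$ and $s$ add up to $n+n'$. If both are positive, the central part is $\lambda(s\,dr)$ by Lemma \ref{lemkappa}(ii), as required. If one of them is zero, then $\langle r,s\rangle$ dies modulo $\hR_{n+n'}$, and the central part is zero by Lemma \ref{lemkappa}(iii). In this case $\tr(M\,dN)$ is exact.
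\item Take two generators $\h$. Then \ref{K1} and Lemma \ref{lemkappa}(ii) give an element of $\cC_{n+n'}$ with central part $\lambda\tr(M\,dN)$.
\item Take $\gamma\in H$ and a generator of level $n$. We have $[\gamma,\x_{ij}(r)]=\x_{ij}(U_\gamma r-r)$. The commutator $[\gamma,\h_{ij}(u)]$ equals $\h_{ij}(U_\gamma u/u)$ up to $\pm\kappa\{U_\gamma u/u,u\}$, which lies in $\cC_{2n+1}\subset\cC_{n+2}$. For $\alpha\in\cC_n$, the commutator $U_\gamma\alpha-\alpha$ has central part $L_\gamma\alpha_n$.
\end{itemize}
All other pairs of generators commute.
\end{proof}

\subsection{Relating $\Trp$ with the Magnus representation}

Let $\varphi$ be an automorphism of $F$ that induces some $U_\gamma$ on $R$. Write $y_z:=z$. The Magnus matrix of $\varphi$ has as $(i,j)$ entry the image in $R$ of the Fox derivative $\partial\varphi(y_j)/\partial y_i$, for $i,j\in\{1,\dots,2g,z\}$. We add the inverse of its determinant as the $(0,0)$ entry and obtain a matrix $r(\varphi)\in\SL(R)$. The chain rule reads $r(\varphi\psi)=r(\varphi)\,U_\gamma(r(\psi))$. So $\varphi\mapsto(r(\varphi),\gamma)$ is a homomorphism to $\SL(R)\rtimes H$. Composing with \eqref{eqlift}, we get a homomorphism
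\[ \varphi\longmapsto\rho(\varphi)\in G\rtimes H. \]

We apply it to two families of automorphisms. Choose an interior point $o$ in a collar of $\partial\Sigma$, and identify $F$ with $\pi_1(\Sigma\smallsetminus\{o\})$, where $z$ is a loop around $o$ inside the collar.

An element $\varphi\in\I$, taken to be the identity on the collar, acts on $F$ by $\varphi*\mathrm{id}$. Thus $\rho(\I)\subset G_1$, and hence
\begin{equation}
\label{eqlcs}
\rho(\Gamma_n\I)\subset G_n.
\end{equation}
If $\varphi\in J_n$, then $r(\varphi)\in P_n$, and its leading term $B$ is read off from $\tau_n(\varphi)$ \cite{mor93}. Namely, write $\tau_n(\varphi)(y_j)=\sum_it_{ij}\otimes y_i$ in $H^{\otimes n}\otimes H$. Then $B_{ij}$ is the image of $t_{ij}$ in $S^n(H)$ for $1\leq i,j\leq2g$, the entry $B_{00}$ is $-\sum_{i\geq1}B_{ii}$, and the other entries vanish.

The second family is given by the homomorphism $\Push:\pi\to\operatorname{Aut}(F)$, where $\Push(\gamma)$ drags $o$ along $\gamma^{-1}$. It satisfies
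\begin{equation}
\label{eqpush}
\varphi\,\Push(\gamma)\,\varphi^{-1}=\Push(\varphi(\gamma))\qquad\text{for }\varphi\in\I.
\end{equation}
The automorphism $\Push(\gamma)$ becomes the identity when $z$ is killed, and it sends $z$ to $\tilde\gamma^{-1}z\tilde\gamma$ for some lift $\tilde\gamma\in F$ of $\gamma$. We orient $z$ so that it induces $U_\gamma$ on $R$. Here and below, a loop and its homology class have the same name.

\begin{lemma}
\label{lempush}
The element $\rho(\Push(\gamma))$ lies in $G_1\rtimes H$ and has leading term $(M_\gamma,0,\gamma)$. If $n\geq2$ and $\gamma\in\Gamma_n\pi$ has class $v\in\cL_n(H)$, then $\rho(\Push(\gamma))$ lies in $G_n$ and has central part $\lambda c(v)$.
\end{lemma}

\begin{proof}
Take $1\leq i,j\leq2g$. The $(i,j)$ entry of the Magnus matrix is $\delta_{ij}$ modulo $X$, and the $(z,j)$ entry is $\omega(\gamma,y_j)$ modulo $\hR_1$. Differentiating $\tilde\gamma^{-1}z\tilde\gamma$, we find that the $(z,z)$ entry is $1-\gamma$ modulo $\hR_2$, and that the $(i,z)$ entry is $X$ times the $i$-th coordinate of $\gamma$ modulo $\hR_3$. The $(0,0)$ entry is then $1+\gamma$ modulo $\hR_2$. This proves the first claim. The second follows from Proposition \ref{propgr}, since the associated graded of the lower central series of $\pi$ is $\cL(H)$.
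\end{proof}

Now let $\varphi\in J_k$. Its Magnus matrix does not involve $X$. By Gaussian elimination over $W[[Y_1,\dots,Y_{2g}]]$, we can write
\begin{equation}
\label{eqmu}
\rho(\varphi)=q\,\mu,\qquad q\in Q_k,
\end{equation}
where $\mu$ is the class of a $1$-form involving neither $X$ nor $dX$. We also call this form $\mu$. We write $\mu_n$ for its component of weight $n$, and a bar for reduction modulo $p$. Note that $\mu$ may have components of weight less than $k$.

Recall that the Cartier operator $\Car$ is defined on closed $1$-forms over $\overline{\F}_p[Y_1,\dots,Y_{2g}]$. It is additive, it kills exact forms, and it satisfies $\Car(f^p\alpha)=f\Car(\alpha)$ and $\Car(f^{p-1}df)=df$. For a closed form $\alpha$ and a derivation $\nabla$, one has Cartier's formula \cite[\S7.1]{katz}:
\begin{equation}
\label{eqcartier}
\big(\iota_\nabla\Car(\alpha)\big)^p=\iota_{\nabla^p}\alpha-\nabla^{p-1}(\iota_\nabla\alpha).
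\end{equation}

\begin{propo}
\label{propformula}
For $\varphi\in J_k$, the form $\mu_{pm}$ is closed over $W$, and
\[ \Trp(\tau_k(\varphi))=-\Car(\bar\mu_{pm})^\sharp. \]
\end{propo}

\begin{proof}
Let $\gamma\in\pi$. By \eqref{eqpush} we have $[\Push(\gamma),\varphi]=\Push(\gamma\varphi(\gamma)^{-1})$. Applying $\rho$ gives
\[ \big[\rho(\Push(\gamma)),q\big]\cdot(U_\gamma\mu-\mu)=\rho\big(\Push(\gamma\varphi(\gamma)^{-1})\big). \]
By Lemma \ref{lempush}, the right-hand side lies in $G_{k+1}$ and has central part $-\lambda c(\tau_k(\varphi)(\gamma))$. The commutator on the left lies in $G_{k+1}$ and has central part $\lambda\tr(M_\gamma\,dB)$, where $B$ is the leading term of $r(\varphi)$. This form contains no $dX$. Using Proposition \ref{propgr} and \eqref{eqres}, we obtain
\begin{gather}
U_\gamma\mu-\mu\in\cC_{k+1},\label{eqone}\\
\Res(U_\gamma\mu)\equiv-\Trp(\tau_k(\varphi))(\gamma)\quad\text{modulo terms of weight}>p(m-1).\label{eqtwo}
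\end{gather}

Suppose that $d\mu\neq0$, and let $\beta$ be its non-zero component of lowest weight, say $n$. The component of weight $n+1$ of $(U_\gamma-1)d\mu$ is $L_\gamma\beta$, in which the terms containing $dX$ add up to $dX\wedge\iota_{\partial_\gamma}\beta$. This is non-zero for some $\gamma$, so \eqref{eqone} forces $n\geq k$. Therefore the polynomial form $\mu':=\sum_{n<k}\mu_n$ is closed. In particular $\mu_{pm}$ is closed.

We now compute the left-hand side of \eqref{eqtwo}. Let $\nabla$ be the derivation of $W[[Y_1,\dots,Y_{2g}]]$ with $\nabla y_i=\omega(\gamma,y_i)y_i$. Its leading term is $\partial_\gamma$, and $\nabla^p\equiv\nabla$ modulo $p$. Write $\mu=\sum_if_i\,dy_i/y_i$. The coefficient of $dX$ in $U_\gamma\mu$ is
\[ (1+X)^{-1}U_\gamma(\iota_\nabla\mu)=\sum_{j\geq0}X^j\binom{\nabla-1}{j}(\iota_\nabla\mu), \]
as one checks on monomials in the $y_i$. Since $\binom{\nabla-1}{p-1}\equiv1-\nabla^{p-1}$ modulo $p$, we get
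\[ \Res(U_\gamma\mu)=\iota_\nabla\bar\mu-\nabla^{p-1}(\iota_\nabla\bar\mu). \]
The contribution of $\mu-\mu'$ has weight at least $k-p$, which exceeds $p(m-1)$. So \eqref{eqcartier} and \eqref{eqtwo} give, for every $\gamma$,
\[ \big(\iota_\nabla\Car(\bar\mu')\big)^p\equiv-\Trp(\tau_k(\varphi))(\gamma)\quad\text{modulo terms of weight}>p(m-1). \]
The right-hand side is homogeneous of weight $p(m-1)$. Hence $\Car(\bar\mu')$ has no component of weight less than $m$. Its component of weight $m$ is $\Car(\bar\mu_{pm})$, and comparing terms of weight $p(m-1)$ gives the formula. It also shows that $\Car(\bar\mu_{pm})$ has its coefficients in $\F_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmclosed}]
We must show that $\Car(\bar\mu_{pm})$ is closed. This is where we use that $\mu_{pm}$ is closed over $W$, and not only modulo $p$. It is therefore a $W$-linear combination of the forms
\[ p^{-e}\,d(Y^I)=Y^I\sum_i\frac{I_i}{p^e}\,\frac{dY_i}{Y_i}, \]
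where $I$ is a non-zero multi-index and $p^e$ is the largest power of $p$ dividing $I$. If $e=0$, this form is exact and $\Car$ kills it. If $e\geq1$, then $\Car$ sends its reduction to the reduction of
\[ Y^{I/p}\sum_i\frac{I_i}{p^e}\,\frac{dY_i}{Y_i}=p^{1-e}\,d(Y^{I/p}), \]
which is closed.
\end{proof}

\section{Computing $\Trp$ on some elements of $J_k$}
\label{sec4}

\begin{theorem}
\label{thmreal}
Suppose that $g\geq3$ and that $m$ is even. For every monomial $w$ of degree $m$ in $a_1,\dots,a_{g-2}$, there is $\varphi\in J_k$ such that $\Trp(\tau_k(\varphi))=(dw)^\sharp$.
\end{theorem}

We first find a commutator of length $n:=pm$ that is killed by $\tau_n$ but has a non-zero central part. We then move it down to $J_k=J_{n+p-1}$.

\begin{lemma}
\label{lempsi}
Under the same hypotheses, there is $\psi\in\Gamma_n\I\cap J_{n+1}$ such that $\rho(\psi)\in G_n$ has central part $4\lambda(w^{p-1}dw)$.
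\end{lemma}

\begin{proof}
We use the description of derivations by trees with leaves colored by $H$, in which the bracket contracts two leaves through $\omega$; see \cite[\S2.1]{fa23}. Rename the last two pairs of the symplectic basis $(a'_1,b'_1)$ and $(a'_2,b'_2)$. For a non-empty word $v$ in the letters $a_1,\dots,a_{g-2}$, write $|v|$ for its length, $\bar v$ for the reversed word, and $v\cdot x$ for the iterated adjoint action of $v$ on $x\in\cL(H)$.

Consider the tree made of a path from a leaf $a'_i$ to a leaf $b'_j$, with the letters of $v$ attached along it. Taking combinations of these trees, we get for each integral $2\times2$ matrix $N$ a derivation $t_v(N)\in D_{|v|}(H)$ with
\[ a'_j\longmapsto\sum_iN_{ij}\,v\cdot a'_i,\qquad b'_i\longmapsto-(-1)^{|v|}\sum_jN_{ij}\,\bar v\cdot b'_j. \]
For $s\leq g-2$, it kills $a_s$ and sends $b_s$ to a Lie polynomial that involves none of $b_1,\dots,b_{g-2}$. Two such trees can only be contracted at the ends of their paths. So their bracket is again a combination of such trees, and evaluating it on $a'_1$ and $a'_2$ gives
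\begin{equation}
\label{eqtv}
[t_v(N),t_{v'}(N')]=t_{v'v}(NN')-t_{vv'}(N'N).
\end{equation}

Since $\tau_1$ is onto, and since $[t_{a_s}(E_{11}),t_v(E_{12})]=t_{va_s}(E_{12})$, induction shows that $t_v(E_{12})$ lies in $\tau_{|v|}(\Gamma_{|v|}\I)$. This subgroup is stable under $\operatorname{GL}_2(\Z)\subset\Sp(H)$, which acts on $N$ by conjugation. So it contains $t_v(N)$ for every $N$ of trace zero.

Put $\Delta:=E_{11}-E_{22}$, and order the letters of $w$ to make it a word. Choose $\chi_1\in\Gamma_{n-m}\I$ and $\chi_2\in\Gamma_m\I$ with Johnson images $t_{w^{p-1}}(\Delta)$ and $t_w(\Delta)$. These two derivations commute by \eqref{eqtv}. Hence $\psi:=[\chi_1,\chi_2]$ lies in $\Gamma_n\I\cap J_{n+1}$.

By \eqref{eqlcs} and Proposition \ref{propgr}, the central part of $\rho(\psi)$ is $\lambda\tr(B_1\,dB_2)$, where $B_i$ is the leading term of $r(\chi_i)$. Order the basis of $H$ as
\[ (a_s)_{s\leq g-2},\qquad(a'_1,a'_2,b'_1,b'_2),\qquad(b_s)_{s\leq g-2}. \]
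Both matrices are then upper triangular. As $m$ is even, the non-zero diagonal entries of $B_2$ are $w,-w,-w,w$, in the four middle positions. Those of $B_1$ are the same with $w^{p-1}$ in place of $w$. So $\tr(B_1\,dB_2)=4w^{p-1}dw$.
\end{proof}

For the second step we need the arithmetic mapping class group; see \cite{oda,mat,hain20}. Let $\Pi$ be the \'etale fundamental group of the moduli stack over $\Q$ of curves of genus $g$ with a non-zero tangent vector. It is an extension of $\operatorname{Gal}(\overline\Q/\Q)$ by the profinite completion $\widehat\M$. It acts on $\widehat\pi$, extending the action of $\M$. On $H\otimes\widehat\Z$ it acts by symplectic similitudes whose multiplier is the cyclotomic character. Consequently $\Pi$ maps onto $\operatorname{GSp}(H\otimes\Z_p)$, where $\Z_p$ is the ring of $p$-adic integers.

\begin{lemma}
\label{lemweight}
Let $g\geq3$, and let $j>n$ be such that $p-1$ does not divide $j-n$. Then $\tau_j(\Gamma_{n+1}\I\cap J_j)$ has finite index prime to $p$ in $\tau_j(\Gamma_n\I\cap J_j)$.
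\end{lemma}

\begin{proof}
Choose $\sigma\in\Pi$ acting on $H\otimes\Z_p$ by a scalar $t$ that generates $\F_p^\times$. By the congruence subgroup property of $\Sp_{2g}(\Z)$ \cite{bms}, the closure of $\I$ in $\widehat\M$ is the kernel of the action of $\widehat\M$ on $H\otimes\widehat\Z$. It is therefore normalized by $\sigma$.

Let $K:=\I/J_{j+1}$, a finitely generated nilpotent group, and let $K_p$ be its pro-$p$ completion. Pro-$p$ completion is exact on such groups. So the Johnson filtration induces a filtration of $K_p$ with quotients $\im(\tau_i)\otimes\Z_p$ for $i\leq j$, and these embed in $\Hom(H,\cL_{i+1}(H))\otimes\Z_p$. It follows that $K_p$ acts faithfully on the pro-$p$ completion of $\pi/\Gamma_{j+2}\pi$. Its image is that of the closure of $\I$. Hence $\sigma$ acts on $K_p$ by conjugation, and it multiplies $\im(\tau_i)\otimes\Z_p$ by $t^i$.

By Johnson's theorem \cite{joh85}, the group $J_2/\Gamma_2\I$ is a finite $2$-group. So the abelianization of $K_p$ is $\im(\tau_1)\otimes\Z_p$, and $\sigma$ multiplies $\Gamma_nK_p/\Gamma_{n+1}K_p$ by $t^n$.

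Let $Z:=J_j/J_{j+1}$. The quotient $E$ of the two groups in the statement is the image of $Z\cap\Gamma_nK$ in $\Gamma_nK/\Gamma_{n+1}K$. By exactness, $E\otimes\Z_p$ is the image of a subgroup of $Z\otimes\Z_p$ in $\Gamma_nK_p/\Gamma_{n+1}K_p$. Thus $\sigma$ acts on it both by $t^j$ and by $t^n$. Since $t^j-t^n$ is a unit, $E\otimes\Z_p=0$. As $E$ is finitely generated, it is finite of order prime to $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmreal}]
Start from $\varphi_{n+1}:=\psi$, given by Lemma \ref{lempsi}. Suppose that $\varphi_j\in\Gamma_n\I\cap J_j$ has been constructed, with $n<j<k$. Then $0<j-n<p-1$. By Lemma \ref{lemweight}, there are an integer $e_j$ prime to $p$ and an element $\eta_j\in\Gamma_{n+1}\I$ such that $\varphi_{j+1}:=\varphi_j^{e_j}\eta_j$ lies in $J_{j+1}$. We end with an element $\varphi_k\in J_k$ congruent to $\psi^e$ modulo $\Gamma_{n+1}\I$, where $p\nmid e$.

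By \eqref{eqlcs}, the element $\rho(\varphi_k)$ lies in $G_n$ and has central part $4e\lambda(w^{p-1}dw)$. Write $\rho(\varphi_k)=q\mu$ as in \eqref{eqmu}. Since $q\in Q_k\subset Q_{n+1}$, we have $\bar\mu_n=4e\,w^{p-1}dw$ up to an exact form. Proposition \ref{propformula} gives
\[ \Trp(\tau_k(\varphi_k))=-4e\,(dw)^\sharp. \]
A suitable power of $\varphi_k$ has the required trace.
\end{proof}

\section{Torsion in $D_k(H)/\im(\tau_k)$}
\label{sec5}

\begin{theorem}
\label{thmtorsion}
Let $g\geq3$, let $p$ be an odd prime, let $m\geq2$ be even, and set $k=p(m+1)-1$. Let $T$ be the torsion subgroup of $D_k(H)/\im(\tau_k)$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item The group $T$ contains $(\Z/p)^N$, where $N$ is the number of monomials of degree $m$ in $g-2$ variables whose first exponent is neither $0$ nor $1$ modulo $p$. In particular, $T$ has $p$-torsion if $g\geq4$, or if $p\nmid m(m-1)$.
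\item If $m<p$, then an $\Sp(H)$-submodule of $T$ maps onto $d\bar\Omega^1_m\simeq(S^{m-1}(\bar H)\otimes\bar H)/S^m(\bar H)$. For $k=3p-1$, this module is $\Lambda^2(H/pH)$.
\item Both assertions remain true for the image of $T$ in the cokernel of $\tau_k$ in any genus $g'\geq g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E_k\subset D_k(H)$ be the subgroup generated by $\im(\tau_k)$ and $\fsp(H)\cdot\im(\tau_k)$. It is stable under $\Sp(H)$. The Lie algebra $\fsp(H)\otimes\Q$ is spanned by the maps $\omega(h,\cdot)h$ with $h\in H$. Each of them acts on $D_k(H)\otimes\Q$ as the logarithm of a transvection, hence as a rational polynomial in this transvection. So $\im(\tau_k)\otimes\Q$ is stable under $\fsp(H)$, and $E_k/\im(\tau_k)$ is contained in $T$.

By Theorem \ref{thmclosed}, Lemma \ref{lemequiv} and \eqref{eqsp}, the $p$-trace of any $\delta\in E_k$ is $\theta_\delta^\sharp$ for a unique $\theta_\delta\in\bar\Omega^1_m$. This form is closed when $\delta\in\im(\tau_k)$. We thus have an $\Sp(H)$-equivariant homomorphism
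\[ \operatorname{Tr}^{as}_p:E_k/\im(\tau_k)\longrightarrow\bar\Omega^2_m,\qquad\delta\longmapsto d\theta_\delta. \]
It remains to bound its image from below.

Let $w$ be a monomial of degree $m$ in $a_1,\dots,a_{g-2}$, and let $\varphi$ be given by Theorem \ref{thmreal}. Let $\xi\in\fsp(H)$ send $a_1$ to $b_1$ and kill the other basis vectors. For $\delta=\xi\cdot\tau_k(\varphi)$, formula \eqref{eqsp} gives
\[ \theta_\delta=\frac{\partial w}{\partial a_1}\,db_1. \]
The coefficient of $da_1\wedge db_1$ in $d\theta_\delta$ is $\partial^2w/\partial a_1^2$. For the $N$ monomials counted in (i), these coefficients are linearly independent over $\F_p$. So the finite abelian group $T$ has $(\Z/p)^N$ as a subquotient, hence as a subgroup. The monomial $a_1^2a_2^{m-2}$ is counted if $g\geq4$, and $a_1^m$ is counted if $p\nmid m(m-1)$. This proves (i).

Suppose now that $m<p$, and take $w=a_1^m$. Since $\fsp(H)\cdot a_1=H$, the forms $\theta_\delta$ include $a_1^{m-1}dh$ for every $h\in\bar H$. By $\Sp(H)$-equivariance, they include $x^{m-1}dh$ for all $x,h\in\bar H$. The powers $x^{m-1}$ span $S^{m-1}(\bar H)$, because $m-1<p$. So every element of $\bar\Omega^1_m$ is some $\theta_\delta$, and $\operatorname{Tr}^{as}_p$ maps onto $d\bar\Omega^1_m$. In degree $m<p$, the closed $1$-forms are the differentials of elements of $S^m(\bar H)$. This proves (ii).

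By Lemma \ref{lemequiv}, the map $\operatorname{Tr}^{as}_p$ commutes with stabilization, which is injective on $\bar\Omega^2_m$. This proves (iii).
\end{proof}

If $k$ is even and $p$ is a prime properly dividing $k+1$, then $k+1=p(m+1)$ with $m$ even and $m\geq2$. So Theorem \ref{thmtorsion} gives the statement announced in Section \ref{sec1}, and answers Question \ref{question} negatively. The first cases are $3$-torsion in degree $8$, then $3$- and $5$-torsion in degree $14$, then $3$- and $7$-torsion in degree $20$.

\begin{coroll}
Fix $g\geq4$. Every finite abelian group of odd square-free exponent embeds in $D_k(H)/\im(\tau_k)$ for infinitely many $k$.
\end{coroll}

\begin{proof}
Take for $k+1$ a large odd multiple of the exponent. For each prime $p$ dividing the exponent, the number $N$ of Theorem \ref{thmtorsion}(i) tends to infinity with $k$.
\end{proof}

The proof of Theorem \ref{thmtorsion} also restricts the possible form of an integral description of the image.

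\begin{coroll}
Let $g\geq4$, let $k$ be even, and let $p$ be a prime properly dividing $k+1$. Then $\im(\tau_k)\otimes\Z_{(p)}$ is not stable under $\fsp(H)$. Consequently, it is not the common kernel of any family of $\fsp(H)$-equivariant maps defined on $D_k(H)\otimes\Z_{(p)}$.
\end{coroll}

\begin{proof}
We found $\xi\in\fsp(H)$ and $\varphi\in J_k$ such that $\operatorname{Tr}^{as}_p(\xi\cdot\tau_k(\varphi))\neq0$. So no multiple of $\xi\cdot\tau_k(\varphi)$ by an integer prime to $p$ lies in $\im(\tau_k)$.
\end{proof}

This applies to all maps built from contractions by $\omega$, permutations of tensor factors and reductions modulo integers. The traces of Morita and of Enomoto and Satoh are of this kind.

\begin{rem}
Theorem \ref{thmtorsion} is a lower bound, and we do not determine the whole torsion subgroup. Our method says nothing when $k$ is odd or when $k+1$ is prime. Two questions seem natural. For large genus, is $3p-1$ the first degree with $p$-torsion, and is this torsion exactly $\Lambda^2(H/pH)$? For the handlebody group $\mathcal A$ and large genus, the quotient $\im(\tau_k)/\tau_k(\mathcal A\cap J_k)$ is torsion-free when $k=2$ \cite{fa23} and $k=3$ \cite{fr}; is this so in every degree?
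\end{rem}

\appendix
\section{The Steinberg relation for $\kappa$}
\label{appA}

The following fact is part of the construction of Kato's symbol \cite{kato}. We include a proof for the formula that we use.

\begin{lemma}
If $u$ and $1-u$ are units of $\hR$, then the form defining $\kappa(u,1-u)$ lies in $d\hR$.
\end{lemma}

\begin{proof}
Let $A\subset\Z_p[[t]]$ be the $p$-adic completion of $\Z[t,(1-t)^{-1}]$, and let $\vartheta=t\,d/dt$. Elements of $A$ can be evaluated at $u$ and at $u^p$. Consider
\[ l_1(t):=\frac1p\log\frac{(1-t)^p}{1-t^p}=-\sum_{p\nmid n}\frac{t^n}{n},\qquad l_2(t):=-\sum_{p\nmid n}\frac{t^n}{n^2}. \]
Modulo $p^e$, each of these series is a polynomial divided by $1-t^{p^e}$, which is a unit of $A$. So both lie in $A$, and $\vartheta l_2=l_1$. For $i\geq1$, put $f_i:=\vartheta^i\log(1-t)\in A$.

Write $s:=\ell(u)$, so that $\Phi(u)=u^p\exp(-ps)$. Taylor's formula gives
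\[ \ell(1-u)=l_1(u)+\Theta_1,\qquad\Theta_1:=\sum_{i\geq1}\frac{(-p)^{i-1}}{i!}\,s^if_i(u^p). \]
We also have $d\log(1-u)=dl_1(u)+f_1(u^p)\,du/u$. Substituting in the definition of $\kappa$, we find
\[ \kappa(u,1-u)=d\big(s\,l_1(u)-l_2(u)\big)+\Theta_1\,ds-\big(\Theta_1-sf_1(u^p)\big)\frac{du}{u}. \]
Since $df_i(u^p)=pf_{i+1}(u^p)\,du/u$, the last two terms add up to $d\Theta_2$, where
\[ \Theta_2:=\sum_{i\geq1}\frac{(-p)^{i-1}}{(i+1)!}\,s^{i+1}f_i(u^p). \]
As $p$ is odd, the numbers $p^{i-1}/(i+1)!$ are $p$-adic integers and tend to zero. Hence $\Theta_2\in\hR$.
\end{proof}

\end{document}
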